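\documentclass[prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on the efficiency at maximum power of isothermal molecular machines at finite speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of the efficiency at maximum power of a tightly coupled molecular machine diffusing in an arbitrary periodic potential, at given net load and given speed. The bounds are expressed by elliptic integrals and are sharp at any distance from equilibrium. They lie strictly inside the Eyring and Kramers bounds, which are approached only as the square root of a vanishing power. Raising the efficiency above $1/2$ costs power with the exponent $3/5$.
\end{abstract}

\maketitle

A machine working at a single temperature can turn all of its fuel into work, but only at the stall load, where it delivers no power. One therefore asks for its efficiency $\eta^\star$ at the load that maximizes the power. For tight coupling and linear response the answer is $1/2$. Further from equilibrium, Schmiedl and Seifert found that it depends on the position of the activated state \cite{schmiedl,seifert}. Van den Broeck, Kumar and Lindenberg \cite{vkl} then showed that a two-state machine dissipating $\epsilon k_BT$ per step obeys
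\begin{equation}\label{old}
\eta_K\equiv\frac{1-e^{-\epsilon}}{1-e^{-\epsilon}+\epsilon}\le\eta^\star\le\frac{e^\epsilon-1}{e^\epsilon-1+\epsilon}\equiv\eta_E ,
\end{equation}
the Kramers and Eyring bounds. Tu expressed these in terms of the fuel \cite{tu}. For diffusion in a general potential, Ref.~\cite{vkl} confined the first nonlinear coefficient of $\eta^\star$ to $[-1/8,1/8]$, and particular potentials were studied there and in Ref.~\cite{gip}.

These bounds ignore how large the maximum power is. Known relations that do involve the speed either make no use of the maximum power condition \cite{wang,pietzonka}, or constrain the response through the effective diffusion coefficient \cite{dechant}. Here we optimize over all periodic potentials at prescribed speed. This replaces both sides of Eq.~\eqref{old} by strictly tighter bounds that cannot be improved, and gives the complete trade-off between maximum power and the efficiency at which it is delivered.

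{\bf Diffusive model for a molecular motor}.
We use the continuous model of Ref.~\cite{vkl}, with the period $L$, the bare diffusion coefficient $D$ and $k_BT$ set to one:
\begin{equation}
\frac{dx}{dt}=\epsilon-U_0'(x)+\sqrt2\,\xi(t).
\end{equation}
Here $\xi$ is unit white noise and $U_0$ is periodic. The net load $\epsilon=\epsilon_1-\epsilon_2>0$ is the input minus the output energy per period. The efficiency is $\epsilon_2/\epsilon_1$ and the power is $\Pi=k\epsilon_2$, where the speed $k$ is given by \cite{strat}
\begin{equation}\label{strat}
\tau\equiv\frac1k=\int_0^1w\,dx,\qquad w(x)=\int_0^\infty e^{U_0(x+z)-U_0(x)-\epsilon z}\,dz .
\end{equation}
We allow any bounded measurable $U_0$ in this formula.

Being a Laplace transform of a positive function, $\tau(\epsilon)$ is log-convex. Hence $\ln\Pi$ is strictly concave in $\epsilon_2$ at fixed $\epsilon_1$. Since $\Pi$ vanishes at $\epsilon_2=0$ and $\epsilon_2=\epsilon_1$, it has a unique maximum. This occurs at $\epsilon_2=1/\Lambda$, with $\Lambda=d\ln k/d\epsilon$, so that (cf.\ Ref.~\cite{tu})
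\begin{equation}\label{emp}
\eta^\star=\frac1{1+\epsilon\Lambda},\qquad \Pi^\star=\frac k\Lambda .
\end{equation}
Every $\epsilon>0$ arises in this way, for the fuel $\epsilon_1=\epsilon+1/\Lambda$. Summing over periods in Eq.~\eqref{strat} gives
\begin{equation}\label{lambda}
\tau=\frac{\int_0^1\rho\,e^{-\epsilon z}dz}{1-e^{-\epsilon}},\qquad
\Lambda=\frac1{e^\epsilon-1}+\lambda,\qquad
\lambda=\frac{\int_0^1z\rho\,e^{-\epsilon z}dz}{\int_0^1\rho\,e^{-\epsilon z}dz},
\end{equation}
with $\rho(z)=\int_0^1e^{U_0(x+z)-U_0(x)}dx$. Thus $\lambda$ acts as an effective position of the activated state, and $\lambda=0$ and $1$ reproduce $\eta_E$ and $\eta_K$. Our task is to find the range of $\Lambda$ at given $\epsilon$ and $k$.

The problem becomes local in a suitable coordinate. Put
\begin{equation}\label{coord}
Z(x)=\int_x^\infty e^{U_0(z)-\epsilon z}dz,\qquad s=-\ln Z,\qquad g=\frac1{Z(x)}\int_x^\infty Z(z)\,dz .
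\end{equation}
Then $dx/ds=w$, and one period in $x$ becomes a period $\epsilon$ in $s$. An integration by parts shows that $g=-\partial_\epsilon\ln w$ at fixed $x$. With a dot for $d/ds$, $g$ is the periodic solution of $\dot g=g-w$, namely
\begin{equation}\label{green}
g(s)=\int_0^\epsilon G(t)\,w(s+t)\,dt,\qquad G(t)=\frac{e^{-t}}{1-e^{-\epsilon}} .
\end{equation}
Writing $\oint$ for the integral over one period in $s$, we obtain
\begin{equation}\label{three}
\oint w=1,\qquad \oint w^2=\tau,\qquad \oint gw^2=\Lambda\tau .
\end{equation}
Conversely, every smooth positive periodic $w(s)$ with $\oint w=1$ comes from a smooth periodic potential,
\begin{equation}\label{inverse}
U_0(x)-\epsilon x=-s-\ln w(s),\qquad x=\int_0^sw(t)\,dt .
\end{equation}
The Schwarz inequality gives the familiar bound $k\le\epsilon$ \cite{wang}. Equality holds only for the flat potential, which has $\eta^\star=1/2$. From now on $0<k<\epsilon$.

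For any continuous $f$ we have $\oint f(g)w^2=\oint f(g)(g^2+\dot g^2)$, because the cross term is a total derivative. The integrals \eqref{three} are therefore the three basic conserved quantities of the Camassa--Holm equation \cite{ch}. Its periodic waves and their variational properties have been studied in Refs.~\cite{lenells,geyer}, and the wave profiles will reappear below. We need global extrema under the additional constraint $\dot g\le g$, and we derive them directly.

{\bf Optimal landscapes}.
A narrow, deep well can hold the machine for a finite time while occupying almost no length. To include this limit we allow a trap with residence time $\theta$ at $s=0$. Fix $\epsilon$ and $\tau>1/\epsilon$. Let $\mathcal W$ be the convex set of square integrable periodic $w\ge0$ with
\begin{equation}
\oint w=1,\qquad \theta\equiv\tau-\oint w^2\ge0 .
\end{equation}
On this set define, with $g$ given by Eq.~\eqref{green},
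\begin{equation}
J[w]=\oint gw^2+\theta\,g(0).
\end{equation}
Every potential with speed $1/\tau$ gives an element of $\mathcal W$ with $\theta=0$ and $J=\Lambda\tau$.

Conversely, any number strictly between $\inf J$ and $\sup J$ equals $\Lambda\tau$ for a smooth potential with exactly this speed. To see this, note that $J$ is continuous in $L^2$. The smooth positive $w$ with $\theta>0$ form a dense convex subset of $\mathcal W$, as one sees by mollifying and mixing with the constant $1/\epsilon$. Choose two of them whose values of $J$ lie on either side of the given number.

Let $\chi_n\ge0$ be a smooth bump of unit integral supported in $|s|<1/n$. For large $n$ and each $w$ on the segment joining the two, there is a unique $t\in(0,1)$ for which $w_n=(1-t)w+t\chi_n$ has $\oint w_n^2=\tau$. It depends continuously on $w$. As $n\to\infty$, $t\to0$, the corresponding $g_n$ tends uniformly to $g$, and $w_n^2$ tends weakly to $w^2+\theta\delta(s)$. Hence $\oint g_nw_n^2\to J[w]$. The intermediate value theorem at fixed large $n$, followed by Eq.~\eqref{inverse}, proves the claim.

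It remains to maximize $\sigma J$, with $\sigma=-1$ for the highest efficiency and $\sigma=+1$ for the lowest. Translating $w$ so that $\sigma g$ is largest at $s=0$ cannot decrease $\sigma J$. After this translation,
\begin{equation}\label{usc}
\sigma J=\sigma\tau g(0)-\oint|g-g(0)|\,w^2 .
\end{equation}
Along a subsequence of a maximizing sequence, $w$ converges weakly in $L^2$ and $g$ converges uniformly. The last integral is lower semicontinuous under this convergence. A maximizer therefore exists, and we take it with $\sigma g$ largest at $s=0$.

The functional derivative of $J$ is $2w[g-g(0)]+Q$, where
\begin{equation}
Q(s)=\int_0^\epsilon G(t)\,w^2(s-t)\,dt+\theta G(s),\qquad 0<s<\epsilon .
\end{equation}
This function obeys $\dot Q=w^2-Q$ and, continued periodically, jumps up by $\theta$ at $s=0$. The maximizer also maximizes the linearization of $\sigma J$ over $\mathcal W$. The convex constraint $\oint w^2\le\tau$ holds strictly at $w=1/\epsilon$, so the multiplier rule for convex problems applies \cite{luenberger}. It gives a number $\alpha\ge0$ with $\alpha\theta=0$, and a constant $\mu$ for the normalization, such that almost everywhere
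\begin{equation}\label{kkt}
\sigma(Q-\mu)\le2|g-c|\,w,\qquad\text{with equality where }w>0 .
\end{equation}
Here $c=g(0)+\sigma\alpha$, so that $|g-c|=\sigma(c-g)$. The optimal $g$ is not constant. Otherwise $\theta>0$, $g=c$ and $Q=\mu$, which contradicts the jump of $Q$.

Consider a maximal arc on which $g\ne c$. There Eq.~\eqref{kkt} gives $w=\max\{\sigma(Q-\mu),0\}/(2|g-c|)$. Thus $\dot g=g-w$ and $\dot Q=w^2-Q$ form a closed, locally Lipschitz system. Differentiation shows that it has the first integral
\begin{equation}\label{first}
Qg+(g-c)w^2=\mu c-\sigma E ,
\end{equation}
which defines a constant $E$ on the arc. Set
\begin{equation}
P^2(g)=g^2-\mu+\frac E{|g-c|}.
\end{equation}
Where $w>0$, eliminating $Q=\mu-2(g-c)w$ gives $\dot g^2=P^2$ and $2\ddot g=dP^2/dg$. Where $w=0$, Eqs.~\eqref{kkt} and \eqref{first} give $E\ge\mu|g-c|$, that is, $P\ge g=\dot g$. Altogether,
\begin{equation}\label{updown}
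\dot g=-P\ \ \text{on the way down},\qquad \dot g=\min(g,P)\ \ \text{on the way up}.
\end{equation}

A point with $\dot g=0$ has $w=g>0$. It must be a simple zero of $P^2$, since a double zero is an equilibrium of the system and would make $g$ constant. As $P^2\ge0$ throughout the range of $g$ on the arc, $g$ can turn only at the ends of that range.

Suppose first that $\alpha>0$. Then $\theta=0$, and $g$ oscillates between two zeros of $P^2$ without reaching $c$. For positive $g>c$, the function $P^2$ is convex if $E\ge0$ and increasing if $E<0$, so it cannot be positive between two zeros. For $0<g<c$ it is increasing if $E\ge0$. This case therefore requires $\sigma=+1$ and $E<0$.

Suppose next that $\alpha=0$, so that $c=g(0)$. On each arc $g$ runs from $c$ to a turning point and back, which requires $E\ge0$. At the end of the arc where $g$ falls, $w=g+P$, and Eq.~\eqref{kkt} gives $Q\to\mu$. At the end where $g$ rises, $w\le g$, and Eq.~\eqref{first} gives $Q\to\mu-\sigma E/c$. There are two possibilities.

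If $\theta>0$, there is only one arc. Indeed, if $g(s_1)=c$ with $0<s_1<\epsilon$, the same $w$ is also optimal with the trap moved to $s_1$. Subtracting the two versions of Eq.~\eqref{kkt} shows that $G(s)-G(s-s_1)$, with $G$ continued periodically, is constant almost everywhere on the set $w>0$. This is impossible, because the difference is a nonzero multiple of $e^{-s}$ on each of $(0,s_1)$ and $(s_1,\epsilon)$. For the single arc, the jump of $Q$ gives
\begin{equation}\label{jump}
\theta=E/c .
\end{equation}

If $\theta=0$, then $Q$ is continuous and every arc has $E=0$. Otherwise $\sigma(Q-\mu)<0$ near the rising end of an arc, and Eq.~\eqref{kkt} would give $\dot g=g>0$ on both sides of an extremum of $g$. So $P^2=g^2-\mu$, and a turning point requires $\sigma=+1$ and $0<\mu<c^2$. The set where $g=c$ has measure zero. Indeed, almost everywhere on it $w=c$, $Q=\mu$ and $\dot Q=0$, which would give $\mu=c^2$.

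In both cases without a trap, $g$ thus consists of some number $n$ of identical oscillations. If $n>1$, the profile $g(s/n)$ has the same distribution of values and smaller slopes. It is admissible and strictly increases the expression \eqref{usc}. Hence every optimal profile makes exactly one oscillation per period.

{\bf Bounds at given speed}.
We now scale out $c$ by writing $y=g/c$. Let $r$ be the value of $y$ farthest from $1$, and let $\kappa=\mu/c^2-r^2$. Then $E/c^3=|1-r|\kappa$. The falling slope $p$ of $y$, its rising slope $u$, and the scaled trap time $\Theta=\theta/c^2$ become
\begin{equation}\label{family}
p^2=(y-r)\Big(y+r+\frac\kappa{1-y}\Big),\qquad u=\min(y,p),\qquad \Theta=|1-r|\max(\kappa,0).
\end{equation}
The requirement that $r$ be a simple zero, with $p^2>0$ on the side facing $1$, restricts the parameters to
\begin{equation}\label{adm}
r>0,\qquad r\ne1,\qquad \kappa>2r(r-1).
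\end{equation}
The range $Y$ of $y$ is the interval between $r$ and $1$ if $\kappa\ge0$. If $\kappa<0$, it extends from $r$ to the unique zero of $p$ in $(r,1)$. With $ds=(1/p+1/u)\,dy$, we introduce the elliptic integrals
\begin{equation}\label{A}
A_0=\int_Yy\,ds,\qquad A_j=\Theta+\int_Yy^{j-1}\big[y^2\,ds+(p+u)\,dy\big]\quad(j=1,2).
\end{equation}
The normalization $\oint g=1$ fixes $c=1/A_0$, and we arrive at
\begin{equation}\label{param}
\epsilon=\int_Yds,\qquad k=\frac{A_0^2}{A_1},\qquad \Lambda=\frac{A_2}{A_0A_1}.
\end{equation}
Conversely, every pair satisfying Eq.~\eqref{adm} defines a periodic $g=y/A_0$ with $\dot g\le g$ and square integrable $\dot g$. It therefore gives an element of $\mathcal W$ with $J=\Lambda\tau$.

This proves our main result.
{\it Let $0<k<\epsilon$. Among the pairs $(r,\kappa)$ in the domain \eqref{adm} that solve the first two equations in \eqref{param}, the quantity $(1+\epsilon\Lambda)^{-1}$ has a largest value $\eta_+$, attained with $r>1$, and a smallest value $\eta_-$, attained with $r<1$. Every periodic potential that has net load $\epsilon$ and speed $k$ at maximum power obeys}
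\begin{equation}\label{main}
\eta_-(\epsilon,k)\le\eta^\star\le\eta_+(\epsilon,k),
\end{equation}
{\it and every value strictly between these bounds is realized by a smooth potential.}
We have not shown that there is only one solution on each side of $r=1$. The result does not require this, since every solution is a limit of actual machines.

Several consequences follow. First, $J/\tau$ is an average of $g$, which by Eq.~\eqref{green} lies strictly between $G(\epsilon)$ and $G(0)$. Constant $g$ gives efficiency $1/2$ and is never optimal. Therefore
\begin{equation}
\eta_K<\eta_-<\tfrac12<\eta_+<\eta_E
\end{equation}
at every speed in $(0,\epsilon)$. Lengthening the trap time of an optimal profile moves the average toward the extreme value $g(0)$. The interval \eqref{main} thus widens strictly on both sides as $k$ decreases.

Second, the result can be read at fixed fuel. An efficiency $\eta^\star=\eta$ means $\epsilon=(1-\eta)\epsilon_1$ and $\Pi^\star=\eta\epsilon_1k$. For any attainable $\eta>1/2$, the best power over all potentials is consequently
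\begin{equation}\label{pareto}
\sup\Pi^\star=\eta\,\epsilon_1\,\sup\big\{k:\ \eta_+\big((1-\eta)\epsilon_1,k\big)\ge\eta\big\}.
\end{equation}

Third, Eq.~\eqref{inverse} gives the optimal landscapes. On a stretch with $w=0$, the coordinate $s$ advances while $x$ does not. This is the limit of a thin, high barrier. The most efficient machine consists of a trap, a barrier immediately after it, and a smooth stroke filling the rest of the period. This agrees with the advantage of an early activated state found in Refs.~\cite{schmiedl,vkl}, and it also fixes the strengths of trap and barrier and the shape of the stroke.

For $r<1$ and $\kappa>0$, the barrier precedes the trap. For $\kappa<0$ the potential is smooth and $g$ is a smooth Camassa--Holm wave. At $\kappa=0$ one has the peaked wave $y=r\cosh(s-\epsilon/2)$, with $w\propto e^{-s}$. Its tilted potential is a staircase, the ideal Brownian ratchet of Ref.~\cite{peskin}.

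{\bf Limiting regimes}.
The bounds take elementary forms in three limits. We write $\Delta=|r-1|$ and $h^2=(y-r)/(1-y)$, so that $p^2=h^2[\kappa+(1-y)(y+r)]$. For $\kappa\ge0$ we have $e^{-\epsilon}\le y\le e^\epsilon$, and
\begin{equation}
\int_Y h\,dy=\int_Y\frac{dy}h=\frac{\pi\Delta}2,\qquad
\int_Y|y-1|\,h\,dy=\int_Y\frac{|y-r|}h\,dy=\frac{\pi\Delta^2}8 .
\end{equation}

Consider first a slow machine, $k\to0$ at fixed $\epsilon$. If $\kappa\le0$, then $|\dot g|\le g$ and $\theta=0$, so $\tau$ is bounded. It is also bounded if $\kappa$ is positive and bounded. Hence $\kappa\to\infty$. Then $u=y$ except on an interval of length $O(1/\kappa)$ next to $r$, which contributes $O(1/\kappa)$ to the period. With $\Delta_0=|e^{-\sigma\epsilon}-1|$ we find, up to terms $O(1/\kappa)$,
\begin{equation}
\epsilon=|\ln r|+\frac{\pi\Delta}{2\sqrt\kappa},\qquad
A_0=\Delta+\frac{4\pi r\Delta+\sigma\pi\Delta^2}{8\sqrt\kappa}=\Delta_0+\frac{\sigma\pi\Delta_0^2}{8\sqrt\kappa}.
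\end{equation}
Moreover, $A_1=\Delta_0\kappa+O(\sqrt\kappa)$ and $A_2-A_1=-\sigma\pi\Delta_0^2\sqrt\kappa/8+O(1)$. It follows that $\Lambda=1/\Delta_0-\sigma(\pi/4)\sqrt{k/\Delta_0}+O(k)$, or
\begin{align}
\eta_+&=\eta_E-\frac\pi4\,\epsilon\,\eta_E^2\sqrt{\frac k{e^\epsilon-1}}+O(k),\label{slow}\\
\eta_-&=\eta_K+\frac\pi4\,\epsilon\,\eta_K^2\sqrt{\frac k{1-e^{-\epsilon}}}+O(k).
\end{align}
Equation \eqref{old} is thus the zero power limit of Eq.~\eqref{main}. Near this limit, halving the distance to the Eyring bound costs a factor of four in the best attainable power.

Consider next a fast machine, $\delta\equiv1-k/\epsilon\to0$. Writing $g=1/\epsilon+\gamma$, with $\oint\gamma=0$, we have exactly
\begin{equation}\label{gamma}
\tau-\frac1\epsilon=\theta+\oint(\gamma^2+\dot\gamma^2),\qquad
J-\frac\tau\epsilon=\frac2\epsilon\oint\gamma^2+\theta\gamma(0)+\oint\gamma(\gamma^2+\dot\gamma^2).
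\end{equation}
The first identity forces $\gamma\to0$ uniformly, so the last two terms in the second are $o(\delta)$. Wirtinger's inequality $\oint\dot\gamma^2\ge(2\pi/\epsilon)^2\oint\gamma^2$, which is saturated by a sinusoid, gives
\begin{equation}
\eta_-=\frac12-\frac{\epsilon^2\,\delta}{2(\epsilon^2+4\pi^2)}+o(\delta).
\end{equation}

There is no corresponding linear gain in $\eta_+$. To find its leading term, note that $\Delta\to0$ and put $y=1+\Delta t$. Then
\begin{equation}
p^2=\Delta\,\frac{1-t}t\Big[\frac\kappa\Delta-2t-\Delta t(1+t)\Big]\ge2\Delta\,\frac{(1-t)^2}t ,
\end{equation}
by Eq.~\eqref{adm}. We must have $\kappa/\Delta\to2$, since otherwise the period would tend to zero along a subsequence. Both $p/\sqrt\Delta$ and $u/\sqrt\Delta$ then tend to $\sqrt2(1-t)/\sqrt t$. Also $\theta=O(\Delta^2)$, and the mean of $y$ is $r-O(\Delta^{3/2})$. Dominated convergence, using the lower bound on $p$ and $1/u\le1+1/p$, yields
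\begin{equation}
\oint\dot\gamma^2\simeq\frac{8\sqrt2}{3\epsilon^2}\Delta^{3/2},\qquad
\oint\gamma^2\simeq\frac{4\sqrt2}{15\epsilon^2}\Delta^{5/2},\qquad
\oint\gamma\dot\gamma^2\simeq-\frac{32\sqrt2}{15\epsilon^3}\Delta^{5/2}.
\end{equation}
Equation \eqref{gamma} now gives $\delta\simeq8\sqrt2\,\Delta^{3/2}/(3\epsilon)$ and $1-\epsilon\Lambda\simeq3\Delta\delta/5$, so that
\begin{equation}\label{fast}
\eta_+-\frac12\simeq\frac3{20}\Big(\frac{9\epsilon^2}{128}\Big)^{1/3}\delta^{5/3}.
\end{equation}
These estimates are uniform for $\epsilon$ in compact subsets of $(0,\infty)$. At fixed fuel, the power relative to that of the flat potential is $4\eta^\star(1-\eta^\star)(1-\delta)$. The least relative loss of power therefore scales as $(\eta^\star-1/2)^{3/5}$. The inequality $k\le\epsilon$ alone would only require a quadratic loss.

Finally, consider weak driving. For a fixed potential, Eq.~\eqref{lambda} gives $\eta^\star=1/2+C\epsilon+O(\epsilon^2)$, with $C=(1-2\lambda|_{\epsilon=0})/8$. The ratio $k/\epsilon$ tends to the linear mobility $b$, measured relative to that of the free particle. We take $0<b<1$ and follow the optimal pairs with $r>1$ as $\epsilon\to0$ and $k/\epsilon\to b$. Then $\Delta\to0$ and $1/b\simeq1+K/\epsilon$, where $K=\Theta+\int_Y(p+u)\,dy$.

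Since $p\le h\sqrt\kappa$, the limit $\kappa\to0$ would give $K/\epsilon=O(\kappa)$ and $b=1$. The limit $\kappa\to\infty$ would give $\epsilon=O(\Delta)$ and $b=0$. Along a subsequence, therefore, $\kappa\to\tan^2\phi$ with $0<\phi<\pi/2$. The substitution $y=1+\Delta\sin^2\psi$ turns $p$ into $\tan\phi\cot\psi$ and $u$ into $\min(1,p)$. With $N=1+(\pi-\phi)\cot\phi$, the integrals are
\begin{gather}
\epsilon\simeq N\Delta,\qquad K\simeq N\Delta\tan^2\phi,\qquad
\int_Y(y-1)\,ds\simeq\frac{\Delta^2}4(3N-\sin^2\phi),\nonumber\\
\int_Y(y-1)(p+u)\,dy\simeq\frac{\Delta^2}4(N-\sin^2\phi)\tan^2\phi .
\end{gather}
The first two give $b=\cos^2\phi$, which fixes $\phi$. The other two give
\begin{equation}
\frac1\epsilon-\Lambda=\frac{(A_0-\epsilon)A_1/\epsilon-(A_2-A_1)}{A_0A_1}\ \to\ \frac{\sin^2\phi}{2N},
\end{equation}
which bounds $4C$ from above. The reflection $x\to-x$ preserves $b$ and reverses $C$. We conclude that
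\begin{equation}\label{weak}
|C|\le\frac18\,\frac{1-b}{1+(\pi-\phi)\cot\phi},\qquad b=\cos^2\phi .
\end{equation}
This bound is sharp. By Eq.~\eqref{lambda}, $k/\epsilon$ and $\lambda$ differ from their limits by $O(\epsilon)$ uniformly in the potential, so nearly optimal potentials at small $\epsilon$ approach equality. The bound $1/8$ of Ref.~\cite{vkl} survives only for $b\to0$. At half the free mobility it is replaced by $1/(16+12\pi)$, which is more than six times smaller.

{\bf Closing perspective}.
The bounds need only an upper limit on the bare diffusion coefficient. If it varies along the cycle, with $0<D_{\min}\le D(x)\le1$, insert $1/D$ in the integrand of $Z$ and define $w=dx/ds$. Equation \eqref{green} is unchanged, while $\tau=\oint w^2/D$ and $\Lambda\tau=\oint gw^2/D$. The extra time is spent at values of $g$ between its extremes. Hence $\Lambda\tau$ lies between the values of $J$ for two translates of $w$, and Eq.~\eqref{main} still holds.

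We have assumed tight coupling and overdamped motion along one coordinate, and we make no claim about leaks, inertia or branched pathways. Within this class, Eq.~\eqref{pareto} states exactly how much power must be given up for each gain in efficiency. A motor whose speed and efficiency at maximum power fall outside Eq.~\eqref{main} cannot be described by any single free energy profile with the assumed friction.

\end{document}
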